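# A Data Complexity Dichotomy for Ontology-Mediated Queries with Transitive Roles and Regular Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the data complexity of individual ontology-mediated queries in the presence of transitive roles and regular paths. Our main result is that every union of conjunctive queries mediated by a $\mathcal{SHOI}$ ontology is in PTime or coNP-complete, and that an algorithm can tell which. The result extends to a large class of regular path queries, including all one-way queries without tests over $\mathcal{SHO}$ or $\mathcal{ALCOI}$ ontologies. It cannot be extended to number restrictions unless PTime = NP.

## 1 Introduction

Transitive roles and regular paths are the standard ways of speaking about reachability in ontology-based data access, and their worst-case complexity is well understood. Gutiérrez-Basulto, Ibáñez-García, and Jung (2018) proved that regular path queries over the description logic (DL) $\mathcal{SQ}$ are 2ExpTime-complete, and asked for their data complexity. It turned out to be coNP-complete (Gutiérrez-Basulto et al. 2023), as it is for conjunctive queries over $\mathcal{SHIQ}$ (Glimm et al. 2008). Such a bound only describes the hardest queries. In an application the ontology and the query are fixed, and one wants to know whether this particular *ontology-mediated query* (OMQ) can be evaluated efficiently.

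For expressive DLs, this finer analysis was started by Lutz and Wolter (2017) and Bienvenu et al. (2014). The latter showed that unions of conjunctive queries (UCQs) mediated by $\mathcal{ALCHI}$ ontologies correspond to the logic MMSNP. By results of Feder and Vardi (1998), Kun (2013), Bulatov (2017), and Zhuk (2020), each of these OMQs is thus in PTime or coNP-complete. Functional roles destroy this dichotomy, and transitive roles lead outside MMSNP (Bienvenu et al. 2014). To our knowledge, no dichotomy was known for UCQs over $\mathcal S$, nor for conjunctive regular path queries over $\mathcal{ALC}$.

To see what changes, let $\mathsf{feeds}$ be transitive and consider

$$\mathsf{Valve}\sqsubseteq\mathsf{Open}\sqcup\mathsf{Closed},\qquad \exists x,y\,\big(\mathsf{Open}(x)\wedge\mathsf{feeds}(x,y)\wedge\mathsf{coupled}(x,y)\wedge\mathsf{Closed}(y)\big).$$

A $\mathsf{coupled}$-assertion constrains two valves only if they are also joined by a $\mathsf{feeds}$-path, which may have any length. This causes two difficulties.

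1. The hardness proof of Feder and Vardi avoids unintended matches by using data without short cycles. With transitivity, long cycles are visible too.
2. Strongly connected components act as unnamed objects that many individuals share. An individual then behaves like an edge between such objects, and edge colourings are much harder to analyse than vertex colourings (Barsukov, Mottet, and Perinti 2025).

The aim of this paper is to overcome both. We prove an effective PTime/coNP dichotomy for $\mathcal{SHOI}$ and a class of *plain* regular path queries that contains all UCQs (Theorem 2). There are three steps.

- We show that a hard constraint satisfaction problem (CSP) remains hard on locally acyclic instances, even if its variables overlap like the faces of a complex (Section 3).
- We turn an OMQ into colouring problems, and reduce each of these to a finite CSP whose variables are small sets of strongly connected components (Sections 4.1–4.3).
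- We show that if this CSP is hard, then it is already hard when the components form an order of bounded height. There, long paths can be shortened and the first step applies (Section 4.4).

Several ideas come from earlier work. Lemma 1 adapts the iterated partite construction of Hubička and Nešetřil (2019). Prescribing colours is a key step for Bodirsky, Madelaine, and Mottet (2021) and for Barsukov, Mottet, and Perinti (2025). Barsukov et al. (2026) analyse certain edge-colouring problems through homotopies between polymorphisms, and our Lemma 3 and collars are in the same spirit. The reduction from hypergraph colouring by the identities of Olšák (2017) follows Barto et al. (2021), and the absorption argument in Appendix C is of the kind introduced by Barto and Kozik (2012). Guzmán-Pro and Martin (2025) pass to bounded height for digraph CSPs on acyclic inputs.

## 2 Preliminaries

**Syntax.** We use concept names, role names, and individual names. Some role names are declared *transitive*. A *role* is a role name $r$ or its inverse $r^-$, and it is transitive if $r$ is. *$\mathcal{SHOI}$-concepts* are built by

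$$C,D::=A\mid\{a\}\mid\neg C\mid C\sqcap D\mid\exists s.C,$$

where $s$ is a role. A *TBox* is a finite set of concept inclusions $C\sqsubseteq D$ and role inclusions $s\sqsubseteq s'$. An *ABox* is a finite set of individuals with assertions $A(a)$ and $r(a,b)$ about them. We also write $r^-(b,a)$ for $r(a,b)$. A *$\Sigma$-ABox* uses only concept and role names from $\Sigma$.

**Semantics.** Interpretations and models are defined as usual, under the standard name assumption. Models may be infinite.

**Query Language.** A *positive existential regular path query* (PRPQ) is an existentially closed positive Boolean combination of atoms $\mathcal E(t,t')$. Here $t,t'$ are variables or individual names, and $\mathcal E$ is a regular expression over roles and tests $A?$. An *OMQ* is a triple $(\mathcal T,\Sigma,\varphi)$ of a TBox, a finite signature, and a PRPQ. To *evaluate* it is to decide, given a $\Sigma$-ABox $\mathcal A$, whether $\varphi$ holds in all models of $\mathcal T$ and $\mathcal A$.

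**Definition 1.** An OMQ is *plain* if every subexpression $\mathcal E^*$ of its query satisfies one of the following:

- (P1) $\mathcal E$ is a union of roles;
- (P2) $\mathcal E$ contains no inverse roles and no tests, and no role inclusion of $\mathcal T$ contains an inverse role.

Outside of stars there is no restriction. In particular, every OMQ whose query is a UCQ is plain.

**Constraint Satisfaction.** A *sorted structure* consists of finitely many finite sets, one for each *sort*, and some functions between them. Its CSP asks whether a system of equations $e(x)=y$ over sorted variables has a solution. A *polymorphism* is a family of $n$-ary operations, one for each sort, that commutes with the functions. It is

- *idempotent* if $f(x,\dots,x)=x$;
- *Siggers* if $f(a,r,e,a)=f(r,a,r,e)$;
- a *weak near-unanimity* if $n\ge2$, it is idempotent, and $f(y,x,\dots,x)=\dots=f(x,\dots,x,y)$.

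A structure is a *core* if all its unary polymorphisms are bijective. Every sorted structure retracts onto a core, which has a Siggers polymorphism iff the structure has one. An *index function* assigns to each idempotent polymorphism $f$ a coordinate $\xi(f)$, such that the $i$-th projection has index $i$ and $\xi(f(f_1,\dots,f_n))=\xi(f_{\xi(f)})$.

**Fact 1.**

1. The CSP of a sorted structure with a Siggers polymorphism is in PTime (Bulatov 2017; Zhuk 2020).
2. A core has a Siggers polymorphism iff it has a weak near-unanimity polymorphism, iff it has no index function (Taylor 1977; Maróti and McKenzie 2008; Siggers 2010; Kearnes, Marković, and McKenzie 2014).

The cited results concern one sort. For Point 1, take the disjoint union of the sorts and make the operation constant on mixed tuples. For Point 2, let the idempotent polymorphisms act on the product of the non-empty sorts.

**Fact 2** (Dinur, Regev, and Smyth 2005). For every $K\ge2$, it is NP-hard to distinguish 2-colourable 3-uniform hypergraphs from those that are not $K$-colourable.

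## 3 Locally Acyclic Instances

Fix a finite set $Z$ of *positions*. A *complex* $X$ over $Z$ consists of disjoint finite sets $X(\sigma)$ of *faces*, one for each $\sigma\subseteq Z$. It comes with *restrictions* $x\mapsto x|\tau$ from $X(\sigma)$ to $X(\tau)$, for $\tau\subseteq\sigma$, which satisfy $x|\sigma=x$ and $(x|\tau)|\tau'=x|\tau'$.

Faces in $X(\{u\})$ are *vertices*, and faces in $X(\emptyset)$ are *roots*. The faces with a given root form a *component*, and $X$ is *rooted* if it has exactly one root. It is *simplicial* if distinct faces of a component have distinct sets of vertices. A *map* $X\to Y$ sends each $X(\sigma)$ to $Y(\sigma)$ and commutes with restrictions. Gluing and fibre products are carried out for each $\sigma$ separately.

A *simplex* is a complex generated by one face. A *tree extension* of $X$ is obtained by repeatedly adding a simplex, either disjointly or glued along one face and its subfaces. A *forest* is a tree extension of the empty complex. Forests are simplicial, and they are essentially the usual acyclic hypergraphs. In particular, gluing two forests along a face yields a forest, and so does deleting vertices together with the faces containing them.

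**Definition 2.** A *$g$-piece* is a subcomplex generated by at most $g$ faces. A map $X\to Y$ is *$g$-acyclic* if its restriction to each $g$-piece $P$ factors as $P\to T\to Y$ for some forest $T$.

This property survives composition with any map on either side. A piece is *connected* if its generators are linked through common vertices. It suffices to check connected pieces, since forests can be glued at roots.

A *template* is a map $\Gamma\to\Lambda$, often just called $\Gamma$. We view it as a sorted structure: the sorts are the faces of $\Lambda$, the values are the faces of $\Gamma$, and the functions are the restrictions. An *instance* is a complex $X$ with a map to $\Lambda$, and a *solution* is a map $X\to\Gamma$ that preserves sorts. The $n$-ary polymorphisms are the solutions of $\Gamma^n$, the complex of all $n$-tuples of values of equal sort.

**Theorem 1.** *Let $\Gamma$ be a template without a Siggers polymorphism, and let $g\ge2$. It is NP-hard to distinguish rooted instances that have a $g$-acyclic solution from rooted instances that have no solution.*

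### 3.1 Covers, Pins, and Links

The proof uses three lemmas, which are proved in the appendix. The first gives acyclic instances, without any bound on their size.

**Lemma 1.** *Let $c:C\to X$ be a $g$-acyclic map between rooted complexes, with $g\ge2$, and let $K\ge1$. There are a rooted complex $R$ and a $g$-acyclic map $\rho:R\to X$ with the following property. For every $K$-colouring $\chi$ of the faces of $R$, there is $\phi:C\to R$ with $\rho\phi=c$ such that $\chi(\phi(y))$ depends only on $c(y)$.*

We always add to $C$, at its root, one simplex for each face of $X$. We then call $R$ a *Ramsey cover* of $X$ for $C$. If $X$ is not rooted, we cover each component separately. A colouring of $R$ thus induces a colouring of $X$. If the former is a solution, then so is the latter.

The second lemma allows us to prescribe values.

**Lemma 2.** *Let $\Gamma$ be a core, let $g\ge2$, and fix a $g$-acyclic map $X_0\to\Gamma$. Given a map $X\to X_0$, with composite $b:X\to\Gamma$, one can compute in polynomial time an instance $X^+\supseteq X$ with the same roots as $X$ such that the following holds. Let $Y\supseteq X$ be any instance, and obtain $Y^+$ by gluing $Y$ and $X^+$ along $X$.*

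- *(a) If $Y^+$ has a solution, then $Y$ has a solution that extends $b$.*
- *(b) If $Y$ has a $g$-acyclic solution that extends $b$, then $Y^+$ has a $g$-acyclic solution.*

For a position $u$, define two complexes over $Z\setminus\{u\}$ by $X^{-u}(\sigma)=X(\sigma)$ and $X^u(\sigma)=X(\sigma\cup\{u\})$. Then $X$ is determined by the restriction map $X^u\to X^{-u}$. The *cone* over a complex $L$ is the complex $X$ with $X^u=X^{-u}=L$ and the identity between them. Cones over forests are forests.

The *link template* at $u$ is $\Gamma^u\to\Lambda_u$, where $\Lambda_u$ is the fibre product of $\Lambda^u$ and $\Gamma^{-u}$ over $\Lambda^{-u}$. In other words, the sort of a value now includes the value of its restriction off $u$. Link templates of a core are cores, because their unary polymorphisms extend to $\Gamma$ by the identity on $\Gamma^{-u}$.

**Lemma 3.** *Let $\Gamma$ be a core with an index function, and suppose that its link template at $u$ has a Siggers polymorphism. Then idempotent polymorphisms of equal arity that agree on $\Gamma^{-u}$ have the same index.*

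### 3.2 Proof of Theorem 1

We use induction on $|Z|$, and we may assume that $\Gamma$ is a core. If $Z=\emptyset$, a core has at most one value of each sort, so it has a Siggers polymorphism and there is nothing to prove.

**Case 1: some link template $\Gamma^u\to\Lambda_u$ has no Siggers polymorphism.** Let $R$ be a $g$-acyclic Ramsey cover of $\Lambda_u$, with as many colours as there are 4-ary operations on the sorts. Pull the link template back to $R$. The result has no Siggers polymorphism, since one would colour the faces of $R$ and so induce one for the link template. By induction, the theorem holds for it.

Given a rooted instance $L\to R$, let $Y$ be the cone over $L$. Let $b$ be the composite $Y^{-u}=L\to R\to\Lambda_u\to\Gamma^{-u}$. Solutions of $L$ correspond to solutions of $Y$ that extend $b$, and $g$-acyclic ones yield $g$-acyclic ones. It remains to apply Lemma 2 with $X=Y^{-u}$ and $X_0=R$.

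**Case 2: all link templates have Siggers polymorphisms.** For a root $t$ of $\Gamma$, let $\Gamma_t$ be its component. Let $u_1,\dots,u_r$ list the positions cyclically, with $r=(g+1)|Z|$. A *collar* consists of copies $C_0,\dots,C_r$ of $\Gamma_t^2$, where $C_{j-1}$ and $C_j$ are glued along their faces that avoid $u_j$. Every vertex lies in at most $|Z|$ consecutive copies. Hence no connected $g$-piece has vertices in both $C_0$ and $C_r$.

Obtain $G_t$ from $\Gamma_t^6$ and three collars by gluing $C_0$ of the $i$-th collar along the $i$-th of the maps

$$(x,y)\mapsto(x,x,y,y,y,x),\quad(x,y,x,y,x,y),\quad(y,x,x,x,y,y).$$

The six coordinates display exactly the six non-constant triples over $\{x,y\}$. The three copies of $C_r$ are the *ends* of $G_t$. Let $L_t$ result from identifying them.

*Claim. Some $L_t$ has no solution.*

Suppose all have one. For each collar $i$ and each $j$, combine their restrictions to $C_j$ into a binary polymorphism $h_{i,j}$, using the first projection on the remaining components of $\Gamma^2$. Likewise, combine their restrictions to the $\Gamma_t^6$ into a 6-ary polymorphism $o$. On a component whose root is the $i$-th image of a pair of distinct roots, let $o$ project to a coordinate where the $i$-th map has $x$. Elsewhere use any projection. Then:

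- $h_{i,0}$ is the composite of $o$ with the $i$-th map;
- $h_{i,j-1}$ and $h_{i,j}$ agree on $\Gamma^{-u_j}$;
- $h_{1,r}=h_{2,r}=h_{3,r}$.

These properties persist if we make each polymorphism $f$ idempotent by composing it with the inverse of $x\mapsto f(x,\dots,x)$. By Fact 1 there is an index function, and by Lemma 3 all $h_{i,0}$ have the same index. So coordinate $\xi(o)$ displays a constant triple, a contradiction.

Fix such an $L_t$ and a $g$-acyclic Ramsey cover $R$ of it with one colour for each value of $\Gamma$. Then $R$ has no solution. Given a 3-uniform hypergraph $H$, take a copy $E_y$ of $\Gamma_t^2$ for each node $y$. For each hyperedge $\{y_1,y_2,y_3\}$, attach a copy of $G_t$ with ends $E_{y_1},E_{y_2},E_{y_3}$, and identify all roots. The resulting complex $G(H)$ maps to $L_t$. Our instance $X(H)$ is the fibre product of $G(H)$ and $R$ over $L_t$.

Suppose that $X(H)$ has a solution. Colour each node $y$ by the restriction of this solution to the faces over $E_y$. The number $K$ of possible colours does not depend on $H$. A monochromatic hyperedge would give a solution of $R$, so $H$ is $K$-colourable.

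Suppose that $H$ has a proper colouring $c$ with colours 1 and 2. On all collars that end in $E_y$, project to coordinate $c(y)$. On each copy of $\Gamma_t^6$, project to the coordinate that displays the colours of its hyperedge. This solves $G(H)$, and hence gives a solution $s$ of $X(H)$.

To see that $s$ is $g$-acyclic, let $P$ be a connected $g$-piece. Its image in $G(H)$ is of one of two kinds.

- It has no vertex in an end, and lies in one copy of $G_t$.
- It has no vertex in a copy of $\Gamma_t^6$, and lies in the collars that end in one $E_y$.

Accordingly, obtain $L'$ from $L_t$ by deleting the vertices of the end or those of $\Gamma_t^6$. In both cases, $s$ restricted to $P$ factors as $P\to L'\to\Gamma$. The map $P\to R\to L_t$ factors through a forest, and we may delete the vertices of that forest which are not sent to $L'$. So $s$ factors through a forest on $P$.

The theorem now follows from Fact 2. ∎

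## 4 Classifying Ontology-Mediated Queries

**General Picture.** A countermodel is described by a colouring of the individuals that avoids certain patterns. For plain OMQs, the paths in these patterns do not depend on the colouring. We associate a sorted structure $\mathbf T$ with each such colouring problem. If $\mathbf T$ has a Siggers polymorphism, we solve the problem through the CSP of $\mathbf T$. Otherwise we obtain hardness from Theorem 1. This yields our main result.

**Theorem 2.** *Evaluating a plain OMQ with a $\mathcal{SHOI}$ TBox is in PTime or coNP-complete. There is an algorithm that, given the OMQ, determines a case that holds.*

Queries with answer variables are covered as well. Up to renaming individuals, there are finitely many ways of substituting a candidate answer into the query.

Since functional roles already destroy the dichotomy (Lutz and Wolter 2017; Bienvenu et al. 2014), we obtain an exact boundary.

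**Corollary 1.** *Assume PTime ≠ NP. Extend $\mathcal{ALC}$ by any selection of transitive roles, role inclusions, nominals, inverse roles, and number restrictions. OMQs with UCQs over this DL have a PTime/coNP dichotomy iff number restrictions are not selected.*

### 4.1 Colouring Problems

Fix a signature $\Sigma$ and a finite automaton with state set $Q$ whose transitions read roles and tests over $\Sigma$. We assume that it has a state $q_0$ without transitions. We now call individuals *points*. A *port* is a pair $(x,p)$ of a point and a state. In an ABox $\mathcal A$, a transition from $p$ to $q$ gives a step from $(x,p)$ to $(y,q)$ if

- it reads $s$ and $s(x,y)\in\mathcal A$, or
- it reads $A?$, $x=y$, and $A(x)\in\mathcal A$.

We write $(x,p)\le(y,q)$ if there is a *run*, that is, a possibly empty sequence of steps.

Fix also a finite set of colours. A *pattern* is a Boolean conjunctive query with *colour atoms* $c(x)$ and *port atoms* $(x,p)\le(y,q)$. Given a finite set of patterns, a colouring of the points is *valid* if no pattern has a match. The *colouring problem* asks whether a given $\Sigma$-ABox has a valid colouring. Thus colouring problems extend MMSNP over binary signatures by arbitrary two-way regular paths through the input.

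Valid colourings pull back along homomorphisms. In particular, a point that occurs in no assertion can be dropped as long as another point remains.

**Lemma 4.** *From a plain OMQ one can compute finitely many colouring problems such that the complement of the evaluation problem is in NP, is in PTime if all of them are, and is NP-hard if one of them is.*

Theorem 2 follows from Lemma 4 and the next theorem, whose proof takes up the rest of this section.

**Theorem 3.** *From a colouring problem one can compute a sorted structure $\mathbf T$ such that the problem is in PTime if $\mathbf T$ has a Siggers polymorphism, and NP-complete otherwise.*

### 4.2 The Sorted Structure

Let $m\ge1$ bound the number of variables in a pattern, and put $k=m|Q|$. The *type* of a tuple $\bar a$ of distinct points in a coloured ABox is the set of all formulas $\exists\bar y\,\psi(\bar x,\bar y)$ that hold of $\bar a$, where $|\bar y|\le m$ and $\psi$ is a conjunction of colour and port atoms. There are finitely many types for each length. A type determines the colours of the points and the types of subtuples. It is *valid* if it is realized in a validly coloured ABox.

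**Lemma 5.** *Suppose that the type of $\bar a'$ in $\mathcal B'$ is contained in the type of $\bar a$ in $\mathcal B$. If we glue $\mathcal B$ and $\mathcal B'$ by identifying $\bar a$ with $\bar a'$, then every tuple of $\mathcal B$ keeps its type. In particular, the result is validly coloured if $\mathcal B$ is.*

*Proof.* Consider a match of a formula in the glued ABox, with the free variables in $\mathcal B$. At most $m$ points $\bar b$ of the match lie outside $\mathcal B$. The conjunction of all atoms that hold of $\bar a'\bar b$ in $\mathcal B'$ also holds of some $\bar a\bar c$ in $\mathcal B$. Replace $\bar b$ by $\bar c$. Each run of the match splits into runs in $\mathcal B$ and runs in $\mathcal B'$ between points of $\bar a'\bar b$, and the latter have counterparts in $\mathcal B$. ∎

The variables of our CSP will be small sets of strongly connected components of ports. Components are not points of the ABox, so we represent them by fresh points, called hubs. The following definition isolates what we need to know about them.

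**Definition 3.** A *gadget* on a linearly ordered set $\sigma$ with $|\sigma|\le k$ consists of:

- a family of non-empty subsets of $\sigma$, called *hubs*, such that each element $\beta$ of a hub lies in a least hub $a_\beta$;
- for each such $\beta$, a *main port* $\beta^*=(a_\beta,p_\beta)$;
- a preorder $\preceq$ on the ports of hubs;
- a $\Sigma$-ABox $W$ that has the hubs among its points, and becomes a disjoint union of paths when they are deleted.

Its *restriction* to $\tau\subseteq\sigma$ keeps the hubs contained in $\tau$, and the paths that are adjacent to no other hub. We write $(a,p)\Rightarrow(a',p')$ if

$$(a,p)\preceq\gamma^*\preceq\gamma'^*\preceq(a',p')\quad\text{for some }\gamma\in a,\ \gamma'\in a'.$$

The following must hold:

- (G1) If $\beta^*\preceq\gamma^*$ and $\beta\ne\gamma$, then $\beta$ precedes $\gamma$ in $\sigma$.
- (G2) If $(a,p)\Rightarrow(a',p')$, then the restriction to $a\cup a'$ has a run from $(a,p)$ to $(a',p')$.
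- (G3) If $W$ has a run from $(a,p)$ to $(a',p')$ that visits no hub in between, then $(a,p)\preceq(a',p')$. If moreover $a\ne a'$, then $(a,p)\Rightarrow(a',p')$.

Restrictions of gadgets are gadgets. The *domain* of a gadget is the set of valid types $r$ such that, under some colouring of $W$, the type of the tuple of hubs is contained in $r$. The *sort* of a gadget records its first three components up to order isomorphism, together with the domains of all its restrictions.

There are finitely many sorts, and the sort of a gadget determines the sorts of its restrictions. The structure $\mathbf T$ has these sorts and domains. Its functions restrict a type to the hubs of a restriction.

**Lemma 6.** *The structure $\mathbf T$ can be computed from the colouring problem. For a fixed problem, the sort of a gadget can be computed in polynomial time.*

### 4.3 Upper Bound

Let $\mathcal A$ be an input. Its *blocks* are the classes of ports under mutual reachability. Order them linearly in a way that extends $\le$. For a block $\beta$, let $N(\beta)$ be the set of points with a port in $\beta$, and let

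$$\mathsf{cl}(\beta)=\{\gamma\mid N(\beta)\subseteq N(\gamma)\}.$$

This set has at most $|Q|$ elements, and it determines $N(\beta)$. For each set $a=\mathsf{cl}(\beta)$, fix a point $x_a\in N(\beta)$.

For each set $\sigma$ of at most $k$ blocks, we define a gadget.

- The hubs are the sets $\mathsf{cl}(\beta)$ that are contained in $\sigma$. Hub $a$ is a fresh point carrying the concept names of $x_a$.
- The state $p_\beta$ is chosen such that $(x_{\mathsf{cl}(\beta)},p_\beta)\in\beta$.
- We put $(a,p)\preceq(a',p')$ if $(x_a,p)\le(x_{a'},p')$ in $\mathcal A$.
- For each pair $(a,p)\Rightarrow(a',p')$, with witnesses $\gamma,\gamma'$, we add a *wire* as follows.

Take a run in $\mathcal A$ from $(x_a,p)$ through $\gamma$ and $\gamma'$ to $(x_{a'},p')$. If $|N(\gamma)|\ge2$, insert $|Q|$ repetitions of a *lap*, that is, of a closed run in $\gamma$ that visits all points of $N(\gamma)$. Afterwards, do the same for $\gamma'$. The wire is a path from $a$ to $a'$ that copies the role assertions used by this run, one after the other. Its inner points are fresh and carry the concept names of their originals. If the run uses no role assertion, no wire is added. All choices are made independently of $\sigma$.

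**Example 1.** For a transitive role $r$, the automaton has a state $q$ with an $r$-loop. The blocks in state $q$ are the strongly connected components of $r$. The hub of such a component is a copy of one of its members. That member may also lie in other blocks which the component does not share, say for a second transitive role. The laps ensure that no run can cross a wire by way of those blocks alone.

**Lemma 7.** *The construction yields gadgets in polynomial time, and the gadget of $\tau\subseteq\sigma$ is the restriction of the gadget of $\sigma$.*

Consider the instance of the CSP of $\mathbf T$ that has one variable for each $\sigma$, with the sort of its gadget, and the equations stating that values agree under restriction. It has polynomial size. We show that it is solvable iff $\mathcal A$ has a valid colouring, so that Fact 1 gives the first half of Theorem 3.

The union of all gadgets maps homomorphically to $\mathcal A$. A valid colouring of $\mathcal A$ pulls back to this union, and the types of the tuples of hubs form a solution.

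Conversely, take a solution. For a point $x$, the singleton $\{(x,q_0)\}$ is a block. Its closure $a(x)$ consists of all blocks that contain a port of $x$, and $x_{a(x)}=x$. Give $x$ the colour of the hub $a(x)$ in the value of the variable $a(x)$.

Suppose that a pattern matches at $x_1,\dots,x_m$, and let $\sigma=\bigcup_i a(x_i)$. On the hubs $a(x_i)$, the relations $\preceq$ and $\Rightarrow$ coincide. By (G2), the value of $\sigma$ therefore contains all port atoms of the match. It also contains the colour atoms, so it is not a valid type. This is a contradiction.

### 4.4 Lower Bound

Assume that $\mathbf T$ has no Siggers polymorphism. For $Z=\{1,\dots,h\}$, define a template as follows. If $|\sigma|\le k$, then $\Lambda(\sigma)$ consists of the sorts of gadgets on $\sigma$, and $\Gamma(\sigma)$ consists of the pairs of such a sort and a type in its domain. Larger sets have no faces.

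For some $h$, this template has no Siggers polymorphism. Indeed, such a polymorphism colours each $\sigma$ with a family of operations, and the number of colours does not depend on $h$. For large $h$, Ramsey's theorem gives $k$ positions within which the colour of $\sigma$ depends only on $|\sigma|$. These colours form a Siggers polymorphism of $\mathbf T$. We fix $h$ from now on.

Choose one gadget of each sort. The *realization* $|X|$ of an instance $X$ contains, for each face $y$, a copy $W_y$ of the gadget chosen for its sort. The hub $a$ of $W_y$ is identified with the face $y|a$, and the copies are otherwise disjoint.

If $|X|$ has a valid colouring, then $X$ has a solution: send each $y$ to the type of the hubs of $W_y$ in $|X|$. For the converse, we need that bounded height makes reachability local.

**Lemma 8.** *If $(x,p)\le(x',p')$ in $|X|$, then this is witnessed by a run within at most $h+2|Q|+4$ of the gadgets $W_y$.*

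Hence there is a $g\ge2$, independent of $X$, such that every match of a pattern in $|X|$ is already a match in $|P|$ for some $g$-piece $P$.

Now let $X$ be rooted and have a $g$-acyclic solution. For each value of $\Gamma$, with type $r$, fix a colouring of the chosen gadget under which the type of the hubs is contained in $r$. These colourings agree on shared hubs. So each complex with a map to $\Gamma$ has a coloured realization, and maps over $\Gamma$ induce colour-preserving homomorphisms. By the choice of $g$, it suffices to show that $|T|$ is validly coloured for every rooted forest $T\to\Gamma$.

We show that $|T|$ maps homomorphically to a validly coloured ABox in which the hubs of each face have exactly the type assigned to that face. For a simplex, take a validly coloured ABox that realizes the type of the top face. Glue the gadgets of all faces to it, using Lemma 5. When a simplex is attached along a face, glue the two ABoxes along the hubs of that face. The two types are equal, so Lemma 5 applies in both directions.

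Thus $X\mapsto|X|$ reduces the problem of Theorem 1 to the colouring problem. The latter is clearly in NP, which completes the proof of Theorem 3.

## 5 Discussion and Future Work

For UCQs, the PTime/coNP dichotomy holds throughout OWL DL without number restrictions. Whenever such an OMQ is not coNP-hard, it can be evaluated by computing strongly connected components and solving one of finitely many fixed tractable CSPs.

Our result does not cover all PRPQs. Under the TBox $\{\top\sqsubseteq A\sqcup B\}$, the query

$$\exists x\,\big((A?\cdot r)^+(x,x)\vee(B?\cdot r)^+(x,x)\big)$$

is not entailed iff the $r$-graph can be split into two acyclic parts. Here the colouring determines the blocks and their order, so the algorithm of Section 4.3 cannot compute them beforehand. Classifying such queries seems to require techniques from temporal constraint satisfaction (Bodirsky and Kára 2010), and we leave it open. We also leave open (i) the complexity of deciding tractability, (ii) a characterization of Datalog-rewritability in terms of $\mathbf T$, and (iii) the classification over finite models.

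# APPENDIX

## A Proof of Lemma 1

All complexes in this proof are rooted. Forests are simplicial and $g\ge2$, so faces of $C$ with the same vertices have the same image under $c$. Identifying them preserves $g$-acyclicity, so we assume that $C$ is simplicial.

Call a simplicial complex $D$ with a map to $X$ *$n$-good* if it has the colouring property required of $R$, and its map factors through a forest on every $g$-piece with at most $n$ vertices. We construct an $n$-good complex for each $n$. The case $n=g|Z|$ is the lemma.

**The case $n=0$.** Nešetřil and Rödl (1977) prove the following. For finite ordered relational structures $A,B$ and any $K$, there is a finite ordered $D$ such that every $K$-colouring of the induced copies of $A$ in $D$ is constant inside some induced copy of $B$.

View $C$ as a structure on its vertices, ordered first by position. For each non-root face $x$ of $X$, include a relation that holds of the faces $y$ with $c(y)=x$. The substructure induced on a face $y$ depends only on $c(y)$, and determines it. Apply the theorem once for each $x$, and keep only the vertices and faces that lie in copies of $C$. The result is 0-good.

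**From $n$ to $n+1$.** Let $D$ be $n$-good, with non-root faces $\delta_1,\dots,\delta_\ell$. We build simplicial complexes $P_0,\dots,P_\ell$ with projections to $D$. The complex $P_0$ has one copy of $C$ for each map $C\to D$ over $X$, projected by that map. These copies share only the root.

Let $P=P_{i-1}$ and $\delta=\delta_i$. Let $F$ be the set of faces of $P$ over $\delta$. If $F$ is empty, put $P_i=P$. Otherwise let $P_\delta$ consist of the faces of $P$ over subfaces of $\delta$. By the theorem of Hales and Jewett (1963), there is an $N$ such that every $K$-colouring of $F^N$ has a monochromatic combinatorial line.

Each line embeds $P_\delta$ into its $N$-th fibre power over $D$. A face is placed in all moving coordinates, and the other coordinates receive the corresponding restrictions of the constants of the line. Obtain $P_i$ by gluing a fresh copy of $P$ to the power along each of these embeddings. Since $P$ and $D$ are simplicial, so is $P_i$, and a face whose vertices all lie in one copy of $P$ belongs to that copy.

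Every colouring of $P_i$ is constant on $F$ in some copy of $P$. Going backwards from $P_\ell$, we find a copy of $P_0$ in which the colour of a face depends only on its projection. This colours $D$, and the colouring property of $D$ selects a suitable copy of $C$ in $P_0$.

It remains to show, by induction on $i$, that the map to $X$ factors through a forest on each $g$-piece $S$ of $P_i$ with at most $n+1$ vertices. For $i=0$, this holds because $c$ is $g$-acyclic. For $i>0$, it holds by induction if all vertices of $S$ lie in one copy of $P$.

Otherwise, for each copy $j$, let $S_j$ be generated by those generators of $S$ that have a vertex in copy $j$ outside the power. Then $S_j$ misses a vertex and a generator of $S$. Let $\delta^j$ be the subface of $\delta$ spanned by the projections of the vertices of $S_j$ that lie in the power. The projection of $S_j$ and $\delta^j$ generate a $g$-piece of $D$ with at most $n$ vertices. On this piece, the map to $X$ factors through a forest $T_j$.

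Glue each $T_j$ along $\delta^j$ to the simplex generated by $\delta$. The result is a forest. The piece $S$ maps to it, using $T_j$ on $S_j$ and the projection on the faces in the power. ∎

## B Proof of Lemma 2

A *labelled* complex is a complex with a map to $\Gamma$, and maps between labelled complexes preserve labels. We call an inclusion $X\subseteq X'$ *tame* if every $g$-piece $P$ of $X'$ maps into a labelled tree extension of $X$ by a map that is the identity on $P\cap X$. Thus the labelling of $X$ is $g$-acyclic iff $\emptyset\subseteq X$ is tame. We use four observations.

- (T1) If $X\subseteq X'$ is tame and $X'$ is glued to $Y$ along a map $X\to Y$, then the inclusion of $Y$ in the result is tame. To see this, attach the same trees to $Y$.
- (T2) Tame inclusions compose. Indeed, a $g$-piece of a tree extension of $X'$ lies in a tree extension of a $g$-piece of $X'$, since each tree is attached along at most one face.
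- (T3) If $L\subseteq L'$ is tame, then so is the inclusion between their cones.
- (T4) If $X\to\Gamma$ is $g$-acyclic, then so is $X^u\to\Gamma^u$, because $T^u$ is a forest for every forest $T$.

By induction on $|Z|$, we construct a labelled complex $X^+$ with the same roots as $X$ such that:

1. the inclusion $X\subseteq X^+$ is tame;
2. the map $X\to X_0$ extends to a map $X^+\to X_0^+$, where $X_0^+$ is the result for the identity of $X_0$;
3. Point (a) holds.

Point (b) then follows from (T1) and (T2). If $Z=\emptyset$, each sort has at most one value and we take $X^+=X$.

**Removing one position.** Let $u\in Z$ and $L=X^u$. By (T4), the induction hypothesis applies to the link template and the map $L\to X_0^u$, giving $L^+$. Obtain $X'$ by gluing the cone over $L^+$ to $X$ along the cone over $L$. Then $X\subseteq X'$ is tame by (T3) and (T1). Let $X^\circ=(X')^{-u}$, which has no vertices at position $u$. We claim:

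> (∗) Let $Y\supseteq X$. If the result of gluing $Y$ and $X'$ along $X$ has a solution $s$ that agrees with the labelling on $X^\circ$, then $Y$ has a solution that extends the labelling of $X$.

The faces containing $u$ form the complex obtained by gluing $Y^u$ and $L^+$ along $L$. Make it an instance of the link template, using the values of $s$ off $u$ as sorts. On $L^+$, these are the sorts given by the labels. The instance is solved by $s$, so by induction $Y^u$ has a solution that extends the labelling of $L$. Together with $s$ on $Y^{-u}$, this proves (∗).

**Iteration.** Apply the same step to $X^\circ$ and the next position, and go on for $g+1$ rounds through all positions. Each time, glue the new part to what has been built so far. Do the same with $X_0$. By Point 2, the current complex for $X$ always maps to the current complex for $X_0$. The latter has a $g$-acyclic labelling by (T2), so the step can be repeated.

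Let $V$ be the entire complex built from $X$, let $V_0$ be the one built from $X_0$, and let $E\subseteq V$ be the last of the complexes $X^\circ$. Then $X\subseteq V$ is tame, $V$ maps to $V_0$, and the labelling of $V_0$ is $g$-acyclic. Applying (∗) backwards through the steps shows that it holds with $V$ and $E$ in place of $X'$ and $X^\circ$.

Give the vertices of $X$ level 0, and those created in round $i$ level $i$. A round removes from the current complex all vertices that were present at its start. Hence the levels within a face differ by at most one, and all vertices of $E$ have level $g+1$. So no connected $g$-piece of $V$ has vertices in both $X$ and $E$.

**Anchoring.** We treat each root $x$ of $X$ separately. Let $t$ be its label, and let $X_x,V_x,E_x$ be its components in $X,V,E$. Let $C$ be the component of $V_0$ to which $V_x$ maps. Let $R$ be a fresh $g$-acyclic Ramsey cover of $\Gamma_t$ for $C$, with one colour for each value of $\Gamma$.

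For each label-preserving map $\phi:C\to R$, take a copy of $V_x$. Glue all these copies along $X_x$, and glue the copy for $\phi$ to $R$ along $E_x\to C\to R$. The union over all roots is $X^+$. It contains $X$, since $X$ and $E$ share only roots. Point 2 holds by construction. The running time is polynomial, because the number of steps is fixed and all covers depend only on $X_0$.

For Point 1, it suffices to consider a connected $g$-piece $P$.

- If $P$ has no vertex in $R$, fold the copies of $V_x$ onto one and use that $X\subseteq V$ is tame.
- Otherwise $P$ has no vertex in $X$. Send the copy for $\phi$ to $R$ by $V_x\to C\to R$. This maps $P$ into a $g$-piece of $R$, and from there into a labelled forest, which we attach to $X$ at $x$.

For Point 3, take a solution $s$ of $Y^+$. For each root $x$, the Ramsey property gives a map $\phi:C\to R$ and a solution $\alpha:\Gamma_t\to\Gamma$ such that $s\phi$ is the labelling of $C$ followed by $\alpha$. Extend $\alpha$ by the identity on the other components. As $\Gamma$ is a core, this is an automorphism. Apply its inverse to the values of $s$ in the component of $x$. The new solution agrees with the labelling on the copy of $E_x$ that belongs to $\phi$. Keep only this copy of $V_x$ for each $x$, and apply (∗). ∎

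## C Proof of Lemma 3

All polymorphisms in this proof are idempotent. Suppose that the lemma fails. By identifying variables, we obtain binary polymorphisms $f,f'$ with indices 1 and 2 that have the same restriction $h$ to $\Gamma^{-u}$. By Fact 1, the link template has a weak near-unanimity polymorphism $w$, say of arity $p$. Let $n$ exceed $p$ times the number of ternary polymorphisms of $\Gamma$.

Let $F$ be the finite set of restrictions to $\Gamma^{-u}$ of $n$-ary polymorphisms. The operation $h$ acts on $F$ pointwise. Each $(n+1)$-ary polymorphism $D$ defines a function $\hat D:F\to F$ by $z\mapsto D(x_1,\dots,x_n,z)$. Call $D$ *selecting* if its index is $n+1$. Selecting polymorphisms are closed under composition in the last argument.

*Claim. For all $a,a'\in F$, there is a selecting $D$ with $\hat D(a)=\hat D(a')$.*

Let $U$ be the set of all pairs $(\hat D(a),\hat D(a'))$, and let $P\subseteq U$ consist of the pairs that come from selecting $D$. Then $U$ contains the diagonal and is closed under $h$, and $P$ is non-empty. Composing with $f$ shows $h(P,U)\subseteq P$, and composing with $f'$ shows $h(U,P)\subseteq P$.

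Choose a minimal $h$-closed set $I\subseteq F$ that contains both entries of some pair $(c,d)\in P$. The set $\{e\in I\mid(c,e)\in U\}$ is $h$-closed and contains $c$ and $d$, so it equals $I$. Therefore

$$J=\{e\in I\mid(c,e)\in P\}$$

satisfies $h(J,I)\cup h(I,J)\subseteq J$. It contains $d$, and hence $h(c,d)$. Moreover, $(h(c,d),d)=h((c,d),(d,d))\in P$. By minimality $J=I$, so $(c,c)\in P$. This proves the claim.

Repeated use of the claim gives a selecting $D$ such that $\hat D$ is constant. Thus the polymorphisms $T_j=D(x_1,\dots,x_n,x_j)$ all agree on $\Gamma^{-u}$. Let $D_j(x,y,z)$ arise from $D(x_1,\dots,x_n,z)$ by substituting $y$ for $x_j$ and $x$ for all other $x_i$. By the choice of $n$, there is a set $S=\{j_1,\dots,j_p\}$ on which $D_j$ is always the same operation $D_*$.

Define $G=w(T_{j_1},\dots,T_{j_p})$ on faces that contain $u$. This is well defined, as the arguments have the same sort in the link template. On the other faces, let $G$ be the common value of the $T_j$. Then $G$ is a polymorphism of $\Gamma$.

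Substitute $y$ for one variable $x_j$ with $j\in S$, and $x$ for all others. On faces that contain $u$, we obtain $w$ applied to one argument $D_*(x,y,y)$ and $p-1$ arguments $D_*(x,y,x)$. On the other faces, we obtain $D_*(x,y,x)$. The result does not depend on $j$, and $p\ge2$, so $\xi(G)\notin S$.

Now substitute $y$ for all $x_j$ with $j\in S$, and $x$ for all others. The $T_j$ with $j\in S$ become one and the same operation, whose index is $y$. Since $w$ is idempotent, $G$ becomes this operation too. So $\xi(G)\in S$, a contradiction. ∎

## D Proof of Lemma 4

Let $N_0$ be the set of individual names in $\mathcal T$ and $\varphi$. We may assume that they are individuals of the input $\mathcal A$. There are finitely many possibilities for the set of assertions of $\mathcal A$ that mention only $N_0$, and we construct one colouring problem for each of them.

Having fixed this set, obtain $\mathcal A'$ by deleting $N_0$ and recording each assertion $s(x,a)$, for $x\notin N_0$ and $a\in N_0$, by a fresh concept name $A_{s,a}$ at $x$. We call these names *marks*. The encoding is a bijection onto the ABoxes over the extended signature. So it suffices to find a colouring problem that accepts a non-empty $\mathcal A'$ iff $\varphi$ is not entailed.

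**Tree-shaped models.** Write the concept inclusions as $\top\sqsubseteq C_{\mathcal T}$, in negation normal form. Let $\sqsubseteq^*$ be the reflexive transitive closure of the role inclusions and their inverses. Let $\mathcal C$ consist of the subconcepts of $C_{\mathcal T}$, the concept names of $\Sigma$ and $\varphi$, and all $\forall t.C$ such that $\forall r.C$ is a subconcept and $t\sqsubseteq^*r$ is transitive.

A *label* is a subset of $\mathcal C$ that contains $C_{\mathcal T}$, contains no clash, and contains both conjuncts of each of its conjunctions and some disjunct of each of its disjunctions. An $s$-edge from label $\lambda$ to label $\lambda'$ is *compatible* if the following holds for each $\forall r.C\in\lambda$, and symmetrically for $s^-$:

- if $s\sqsubseteq^*r$, then $C\in\lambda'$;
- if $s\sqsubseteq^*t\sqsubseteq^*r$ with $t$ transitive, then $\forall t.C\in\lambda'$.

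An *extension* $\mathcal U$ of $\mathcal A$ is obtained by attaching to each individual a tree of outdegree at most $|\mathcal C|$, with a single edge between each node and its parent, and then adding edges with an end in $N_0$. Each element has a label, which determines its concept names. We require that:

- labels contain the asserted concept names;
- $\{a\}$ occurs only in the label of $a$, and $\neg\{a\}$ does not occur there;
- all edges are compatible;
- each $\exists s.C$ in a label is witnessed by an $s$-edge to a child or to an element of $N_0$ whose label contains $C$.

Close $\mathcal U$ under role inclusions and transitivity. By induction on concepts, each element then satisfies its label, so we obtain a model. Conversely, every model unravels into an extension whose closure maps homomorphically to it. Hence $\varphi$ is not entailed iff it fails in the closure of some extension.

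**Rewriting the query.** In the closure, a role $r$ is interpreted as the expression

$$\bigcup_{s\sqsubseteq^*r}s\ \cup\bigcup_{t\sqsubseteq^*r,\ t\text{ transitive}}\Big(\bigcup_{s\sqsubseteq^*t}s\Big)^+$$

is in $\mathcal U$. Substitute these expressions into $\varphi$. After simplifying stars of the form (P1), every star is still over a union of roles or over role names only. Splitting all unions and concatenations outside of stars gives a union of conjunctive queries with concept atoms and port atoms. Their automaton is a disjoint union of one-state automata, automata that read role names only, and automata with a single transition.

This automaton makes no *detours*. A run that enters a tree from its root and returns through tree edges uses some edge in both directions. So it belongs to a one-state automaton, and the detour can be omitted.

**Removing $N_0$.** Delete $N_0$ from $\mathcal U$, again recording edges by marks. What remains is $\mathcal A'$ with its trees, which we call $\mathcal U'$, and a *floating* forest formed by the former subtrees below $N_0$.

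A shortest run visits each port of $N_0$ at most once. Guess which variables are mapped to $N_0$, which of these ports are visited, and which transitions enter and leave them. This rewrites the query into a finite union of conjunctive queries without individual names, over concept atoms, marks, and port atoms. The rewriting depends only on the labels of $N_0$ and the edges within $N_0$. Let $m$ bound the number of variables in all these rewritings.

A *context* consists of the labels of $N_0$, the edges within $N_0$, and the set of conjunctive queries with at most $m$ variables that hold in the floating forest. Given a context, delete from the queries, in all possible ways, connected components that hold in the floating forest. The resulting union $\Phi$ holds in $\mathcal U'$ iff $\varphi$ holds in the closure of $\mathcal U$.

**Colours and patterns.** Fix a context. The *colour* of an individual of $\mathcal A'$ consists of its label, its marks, and the set of conjunctive queries with one free and at most $m$ quantified variables that hold at the root of its tree. We admit only those contexts and colours that are realized by trees meeting the above requirements. This is expressible in monadic second-order logic (MSO) over a fixed infinite tree, and hence decidable (Rabin 1969).

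We add patterns that forbid incompatible role assertions, and asserted concept names or marks that are missing from a colour. For each query in $\Phi$, we add all patterns that can be obtained as follows.

1. Partition the variables into groups, and give each group a fresh *root variable*.
2. Keep each port atom within a group, or else replace $(z,p)\le(z',q)$ by the three atoms $(z,p)\le(y,p')$, $(y,p')\le(y',q')$, and $(y',q')\le(z',q)$. Here $y,y'$ are the root variables of $z,z'$, and $p',q'$ are any states.
3. Put the middle atoms into the pattern. All other atoms form one query for each group.
4. Add to each root variable a colour that contains the query of its group.

A match of such a pattern yields a match of $\Phi$ in $\mathcal U'$, for any trees with the given colours. Conversely, group the variables of a match of $\Phi$ by the tree they lie in. As there are no detours, the middle atoms hold in $\mathcal A'$, so some pattern matches.

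Finally, combine the contexts that agree with the fixed assertions on $N_0$. Use disjoint sets of colours, and forbid any two points with colours from different sets. Make each pattern of a context additionally require, in all possible ways, some point with a colour of that context. ∎

## E Proof of Lemma 6

Types are definable in MSO. For a fixed MSO formula, model checking is polynomial on structures of bounded treewidth, and satisfiability over finite structures of a given treewidth is decidable (Courcelle 1990).

Every valid type is realized within a computable bound on the treewidth. Indeed, take a validly coloured ABox that realizes it. Keep the tuple and the points of one match for each formula of the type, with their concept names, and replace each witnessing run by a fresh path. The result maps homomorphically to the original, so it is validly coloured and realizes the same type. Hence the valid types can be computed.

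The ABoxes of gadgets have treewidth bounded in terms of $k$. With constants for the hubs, MSO can express the shape of the ABox, the conditions (G2) and (G3), and membership of a given valid type in the domain of a given restriction. Both claims follow. ∎

## F Proof of Lemma 7

The least hub containing $\beta$ is $\mathsf{cl}(\beta)$, because $\beta\in\mathsf{cl}(\gamma)$ implies $\mathsf{cl}(\beta)\subseteq\mathsf{cl}(\gamma)$. Runs and laps can be chosen of polynomial length. The claim about restrictions holds because all choices are independent of $\sigma$. Condition (G1) holds because the order of the blocks extends $\le$.

For (G2), the chosen run can be followed along its wire. If it uses no role assertion, then it has no laps, so $N(\gamma)=N(\gamma')$ is a single point. In this case $a=a'$, and the run consists of tests that succeed at this hub.

For (G3), sending each point to its original is a homomorphism to $\mathcal A$. This gives the first part. For the second part, consider a run that crosses a wire from $a$ to $a'\ne a$. It suffices to show that its image in $\mathcal A$ passes through a block in $a$, and then through a block in $a'$.

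Let $a=\mathsf{cl}(\beta)$. If $N(\beta)$ is a single point, the block of the first port belongs to $a$. Otherwise the part of the wire next to $a$ contains $|Q|$ laps for some $\gamma\in a$. Their $|Q|+1$ boundary points are copies of the same point. Consider the first arrival of the run at each of them. Two of these arrivals are in the same state, so the image of the run between them is closed and stays in one block. It covers an entire lap, so it visits all points of $N(\gamma)\supseteq N(\beta)$. This block therefore belongs to $a$.

The same argument applies to $a'$, using the last port or the laps next to $a'$. These are traversed later. ∎

## G Proof of Lemma 8

Take a run without repeated ports, and cut it at all visits to hubs. Each segment lies in one gadget. The first and the last segment may have an end that is not a hub, and they account for two gadgets. Call any other segment *crossing* if its two ends are different hubs.

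The non-crossing segments before the first crossing one stay at one hub, so there are fewer than $|Q|$ of them. The same holds after the last crossing segment, and for the whole run if there is none. It remains to shorten the part from the start of the first crossing segment to the end of the last one.

Let the $j$-th crossing segment lie in $W_{y_j}$. By (G3), its ends are related by $\Rightarrow$, say with witnesses $\gamma_j$ and $\gamma_j'$. Between crossing segments $j$ and $j+1$, the run returns to a single hub, which is a face $z$ of $X$. Both $\gamma_j'$ and $\gamma_{j+1}$ are positions of $z$.

Every face that has $z$ as a hub restricts to $z$. So all these faces agree with $z$ on the main ports of $\gamma'_j$ and $\gamma_{j+1}$, and on $\preceq$ between the ports of the hubs of $z$. Applying (G3) to the intermediate segments gives $\gamma_j'^*\preceq\gamma_{j+1}^*$ in the gadget of $z$.

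We thus have a sequence of main ports

$$\gamma_1^*,\ \gamma_1'^*,\ \gamma_2^*,\ \gamma_2'^*,\ \dots$$

in which any two consecutive members are related by $\preceq$ in one gadget. By (G1), they are the same port of $|X|$ or their position strictly increases. So there are fewer than $h$ proper steps.

On main ports, $\preceq$ implies $\Rightarrow$, so by (G2) each proper step is realized by a run in one gadget. Likewise, the start of the first crossing segment is related by $\Rightarrow$ to $\gamma_1^*$, and the last main port is related by $\Rightarrow$ to the end of the last crossing segment. Altogether we use at most $h+2|Q|+4$ gadgets. ∎
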